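\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unif}{\mathrm{Unif}}

\title{A short proof of the convergence of the selective pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of
\citet{tt17} that the truncated Gaussian pivot of an affine selection
procedure is asymptotically uniform when the errors are not Gaussian.
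The proof uses one test function, a sum over models whose terms live on
disjoint selection events, and compares the two laws in one direction only.
It needs neither a smoothed maximum over models nor a smooth approximation
of the pivot. It also weakens the rate condition, removes three of the four
conditions on the truncation interval, and gives a finite-sample bound.
As in the original proof, the variance of the contrast is of order one.
We show by examples that the theorem is false without this convention.
\end{abstract}

\section{Introduction}

\emph{Selective inference} asks for tests that remain valid when the
hypothesis is chosen after looking at the data \citep{fithian,lee}.
In regression with a fixed design $X$ and a response $y\in\R^n$ with mean
$\mu$, for instance, the LASSO picks a set $E$ of variables. One then wants to
test a coefficient in the projection of $\mu$ onto those variables. This
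coefficient is $\eta^T\mu$, where the contrast
$\eta=X_E(X_E^TX_E)^{-1}e_j$ depends on what was selected.

Suppose the selection events are polyhedra. For Gaussian $y$, \citet{lee}
showed that selection truncates $\eta^Ty$ to a computable interval $[L,U]$, so
that a truncated Gaussian distribution function gives an exact pivot. The main
theorem of \citet[Theorem~3]{tt17} says that the same pivot is asymptotically
uniform for independent non-Gaussian errors, even in high dimensions, provided
that no single observation has much influence on $(\eta^Ty,L,U)$.

Their proof applies Lindeberg's method after three approximations. The
endpoints $L$ and $U$ are smoothed. A maximum over all models is smoothed.
The pivot is replaced by a three times differentiable function, which requires
estimates of its higher derivatives. In this paper we keep Lindeberg's method
and the first approximation, and remove the other two.

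\begin{enumerate}
\item \emph{We add over models instead of maximizing.} The selection events
are disjoint. If each model has a smooth function vanishing outside its own
event, then the sum is already smooth and obeys the same derivative bounds as
a single term. The number of models costs nothing.

\item \emph{We prove only lower bounds.} It is enough to show that the pivot
falls in each subinterval of $(0,1)$ with probability at least its length, up
to a small error. This lets us discard all configurations where the pivot is
close to $0$ or $1$ or the interval $[L,U]$ is badly placed, at a price
computed under the Gaussian law alone. A Lipschitz bound on the pivot then
keeps the remaining configurations away from the boundaries of the selection
events, as the first point requires.
\end{enumerate}

\subsection{Related works}

The closest work is \citet{tt17}, whose proof is the only one we know of for
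their theorem. We take from it the setting, the influence $M$, the smoothing of
$L$ and $U$, and the observation that only one model contributes at any point,
which is used there to write the test function as a maximum. The density
estimate behind our Lemma~\ref{lem:lip} also has a counterpart in their
appendix. The replacement argument is due to \citet{lindeberg}, and its
combination with the log-sum-exp maximum to \citet{chatterjee}. We compare a
Borel set with its enlargement through a mollified indicator, as in
\citet{cck14,cck16}. All of these steps are proved below.

Gaussian approximation for a single polyhedron is well understood
\citep{hkm,cckk}, and \citet{pt} treat min-max statistics. Here the event of
interest is spread over many polyhedra and is cut out of each by a nonlinear
function. Within selective inference, \citet{trtw} prove uniform convergence of
the pivot in fixed dimension and show that it can fail when the dimension
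grows. \citet{tt18} and \citet{perry} obtain asymptotic validity for randomized
procedures.

\subsection{Organization of the paper}

Section~\ref{sec:affine} defines the pivot. Section~\ref{sec:main} states the
results, and Section~\ref{sec:example} applies them to the covariance test.
The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion}
lists two remaining questions. The appendix, which the proofs do not use, shows
why the scale of the contrast must be restricted.

\section{Affine selection procedures and their pivot}
\label{sec:affine}

The design is fixed and is left out of the notation. The response $y\in\R^n$
has independent entries, mean $\mu$ and diagonal covariance $\Sigma$, and
\[
\Ee|y_j-\mu_j|^3\le\gamma,\qquad j=1,\dots,n.
\]
Let $\Y\sim N(\mu,\Sigma)$ be independent of $y$. The letter $C$ denotes a
universal constant that may change from line to line.

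\begin{definition}
A measurable map $\E^*$ from $\R^n$ to a finite set $\cS$ of models is an
\emph{affine selection procedure} if each $\E\in\cS$ has a matrix $A=A(\E)$
without zero rows and a vector $b=b(\E)$ such that
\begin{equation}\label{eq:affine}
K_\E:=\{z:Az<b\}\ \subseteq\ \{z:\E^*(z)=\E\}\ \subseteq\ \{z:Az\le b\}.
\end{equation}
\end{definition}

This is the definition of \citet{tt17}, with vacuous rows deleted and with ties
broken in any way. The sets $K_\E$ are disjoint, and $K_\E$ is the interior of
$\{Az\le b\}$. We assume $|\cS|\ge2$. (With one model there are no constraints,
and their Assumption~1 cannot hold.)

\subsection{Notations}
\label{sec:notation}

Each model has a contrast $\eta=\eta(\E)\in\R^n$ with standard deviation
$s_\E=(\eta^T\Sigma\eta)^{1/2}>0$. Let $r$ be the largest number of rows of any
$A(\E)$, and define the influence
\[
M=\max_{\E\in\cS}\left(\max_{i,j}
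\left|\frac{A_{ij}}{(A\Sigma\eta)_i}\right|+\|\eta\|_\infty\right).
\]
We assume $M<\infty$, so no entry of $\alpha=A\Sigma\eta/s_\E^2$ is zero. Put
\[
g_i(z)=\eta^Tz+\frac{b_i-(Az)_i}{\alpha_i},\qquad
L_\E=\max_{\alpha_i<0}g_i,\qquad U_\E=\min_{\alpha_i>0}g_i,
\]
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Checking one row at a
time gives
\begin{equation}\label{eq:cell}
Az<b\quad\Longleftrightarrow\quad L_\E(z)<\eta^Tz<U_\E(z),
\end{equation}
and likewise with weak inequalities. Define the triples
\[
V_\E(z)=\frac{1}{s_\E}\bigl(\eta^Tz-\eta^T\mu,\ L_\E(z)-\eta^T\mu,\
U_\E(z)-\eta^T\mu\bigr),\qquad V(z)=V_{\E^*(z)}(z).
\]
They take values in $\cV=\R\times[-\infty,\infty)\times(-\infty,\infty]$, whose
points we write as $v=(t,l,u)$. Adding $h\in\R^3$ to $v$ leaves infinite
coordinates unchanged, and derivatives are taken in the finite coordinates
only.

We call the problem \emph{standardized} if $\mu=0$ and every $s_\E=1$.
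Replacing $(y,b,\eta)$ by $(y-\mu,\,b-A\mu,\,\eta/s_\E)$ standardizes any
problem. This does not change $V(y)$, and it multiplies $M$ by at most
$\max_\E\max(s_\E,1/s_\E)$.

\subsection{The pivot under Gaussian errors}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
For $l<u$, let $F(\cdot,l,u)$ be the distribution function of $N(0,1)$
truncated to $[l,u]$. Thus
\[
F(t,l,u)=\frac{\Phi(t)-\Phi(l)}{\Phi(u)-\Phi(l)}\qquad\text{for }l\le t\le u,
\]
while $F=0$ for $t<l$ and $F=1$ for $t>u$. In the degenerate case $l\ge u$ we
set $F=0$. Then
\begin{equation}\label{eq:wedge}
0<F(t,l,u)<1\quad\Longleftrightarrow\quad l<t<u.
\end{equation}
The pivot is $F(V(y))$, and the two-sided pivot is
$2\min\{F(V(y)),1-F(V(y))\}$.

\begin{theorem}[\citealp{lee}]\label{thm:gauss}
$F(V(\Y))\sim\unif(0,1)$.
\end{theorem}

\section{Asymptotics without Gaussian errors}
\label{sec:main}

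\subsection{Comparing the two laws}

For $B\subseteq\cV$ let $B^\eps=\{v+h:v\in B,\ \|h\|_\infty<\eps\}$. The cost of
replacing $\Y$ by $y$ is measured by
\[
\theta=\gamma\,nM^3\log^2(2r),
\]
which does not involve the number of models.

\begin{theorem}\label{thm:compare}
Suppose the problem is standardized. Let $\eps>0$, and let $B\subseteq\cV$ be a
Borel set with $B^\eps\subseteq\{l<t<u\}$. Then
\[
\Pp\bigl(V(y)\in B^\eps\bigr)\ \ge\
\Pp\bigl(V(\Y)\in B\bigr)-C\theta/\eps^3.
\]
\end{theorem}

\subsection{Continuity of the pivot}

The pivot is stable when the truncation interval is neither too short nor too
far from the origin. For $0<\rho\le1$ let
\[
D(\rho)=\{(t,l,u)\in\cV:\ u-l\ge\rho,\ \ l\le1/\rho,\ \ u\ge-1/\rho\}.
\]

\begin{lemma}\label{lem:lip}
If $v\in D(\rho)$ and $\|h\|_\infty\le\rho/4$, then
$|F(v+h)-F(v)|\le10\|h\|_\infty/\rho$.
\end{lemma}

\subsection{Main result}

These statements combine into a finite-sample bound.

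\begin{theorem}\label{thm:finite}
Suppose the problem is standardized. For every $0<\rho\le1$,
\[
\sup_{0\le x\le1}\bigl|\Pp\bigl(F(V(y))\le x\bigr)-x\bigr|
\ \le\ \Pp\bigl(V(\Y)\notin D(\rho)\bigr)+C(\theta/\rho^3)^{1/4}.
\]
\end{theorem}

Now let the law of $y$, the procedure and the contrasts depend on $n$. The next
theorem contains Theorem~3 of \citet{tt17}.

\begin{theorem}[Convergence of the pivot]\label{thm:main}
Suppose $c\le s_\E\le1/c$ for all $\E\in\cS$, where $c>0$ and $\gamma$ do not
depend on $n$. Suppose that, for some positive $\delta_n\to0$,
\begin{equation}\label{eq:width}
\Pp\bigl(U_{\E^*(\Y)}(\Y)-L_{\E^*(\Y)}(\Y)<\delta_n\bigr)\to0
\end{equation}
and
\begin{equation}\label{eq:rate}
\delta_n^{-6}\,nM^3\bigl(\log r+\log|\cS|\bigr)^4\to0.
\end{equation}
Then the pivot and the two-sided pivot converge in distribution to
$\unif(0,1)$. The same is true if \eqref{eq:rate} is replaced by the weaker
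condition
\begin{equation}\label{eq:weak}
\bigl(\delta_n^{-1}+\sqrt{\log|\cS|}\,\bigr)^3\,nM^3\log^2(2r)\to0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:four}
\citet{tt17} assume \eqref{eq:rate} together with the four conditions of their
Assumption~1. These say that, both under $y$ and under $\Y$, the selected
interval satisfies $U-L\ge\delta_n$ and $\min(|L|,|U|)\le1/\delta_n$ with
probability tending to one. Only one of the four, namely \eqref{eq:width}, is
needed here.
\end{remark}

\begin{remark}\label{rem:scale}
The first sentence of Theorem~\ref{thm:main} makes explicit two conventions of
\citet{tt17}. The moment bound $\gamma$ comes from their Theorem~2 and is
treated as a constant in the proof of their Theorem~3. Their statement does not
mention $s_\E$, but their proof takes $s_\E=1$: it bounds the coefficients of
the $g_i$ by $M$, and it differentiates the pivot with unit variance.
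Appendix~\ref{app:scale} shows that the statement is false if either of our two
bounds on $s_\E$ is dropped, even under all four conditions of
Remark~\ref{rem:four}.
\end{remark}

\section{Example}
\label{sec:example}

Consider the exact form of the covariance test under the global null, with
$\mu=0$ and $\Sigma=I$. Suppose $X$ has $p\ge2$ columns $x_1,\dots,x_p$ of unit
length, $\max_{i,j}|X_{ij}|=O(n^{-1/2})$, and $|x_j^Tx_k|\le\nu$ for $j\ne k$,
where $\nu<1$ is fixed. The procedure selects the signed column
$\eta=\pm x_j$ that maximizes $\eta^Ty$.

The rows of $A$ are $(\pm x_k-\eta)^T$ for $k\ne j$, so every
$\alpha_i\le\nu-1<0$. Hence $U_\E=\infty$, and \eqref{eq:width} holds for any
$\delta_n$. Also $M=O(n^{-1/2})$ and $r\le|\cS|=2p$. Taking $\delta_n\to0$
slowly in \eqref{eq:weak}, we find that the pivot is asymptotically uniform when
$(\log p)^7=o(n)$. The condition in \citet[Corollary~2]{tt17} is
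$(\log p)^a=o(n)$ for some $a>14$.

\section{Proof of the theorems}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:gauss}}

We recall the argument of \citet{lee}. Standardize the problem, fix $\E$, and
let $T=\eta^T\Y\sim N(0,1)$. Since
$\mathrm{Cov}(g_i(\Y),T)=1-(A\Sigma\eta)_i/\alpha_i=0$ for all $i$, the pair
$(L,U)=(L_\E(\Y),U_\E(\Y))$ is independent of $T$. By \eqref{eq:affine} and
\eqref{eq:cell}, the event $\{\E^*(\Y)=\E\}$ therefore agrees with $\{L<T<U\}$
up to a null set. Given this event and $(L,U)$, the variable $T$ has the
continuous distribution function $F(\cdot,L,U)$, so $F(T,L,U)$ is uniform.
Averaging over $(L,U)$ and $\E$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:compare}}

We prove the statement with $B^{4\eps}$ in place of $B^\eps$, which only changes
$C$. The plan is to construct a smooth $f:\R^n\to\R$ such that, for all $z$ and
$j$,
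\begin{gather}
\one\{V(z)\in B\}\ \le\ f(z)\ \le\ \one\{V(z)\in B^{4\eps}\},
\label{eq:sandwich}\\
|\partial_j^3f(z)|\ \le\ CM^3\log^2(2r)/\eps^3.
\label{eq:third}
\end{gather}

\paragraph{One model.}
Fix a smooth probability density $\psi$ with support in $(-1,1)^3$, and put
\[
W(v)=\int\one_{B^{2\eps}}(v+\eps h)\,\psi(h)\,dh.
\]
Then $\one_{B^\eps}\le W\le\one_{B^{3\eps}}$. The function $W$ is smooth, and its
derivatives of order $k\le3$ are bounded by $C\eps^{-k}$. With
$\beta=\log(2r)/\eps$, define
\[
\tilde L_\E=\frac1\beta\log\sum_{\alpha_i<0}e^{\beta g_i},\qquad
\tilde U_\E=-\frac1\beta\log\sum_{\alpha_i>0}e^{-\beta g_i},\qquad
f_\E(z)=W\bigl(\eta^Tz,\tilde L_\E(z),\tilde U_\E(z)\bigr).
\]
An empty sum reproduces the corresponding infinite endpoint. A nonempty sum lies
between its largest term and $r$ times that term, so a finite endpoint moves by
at most $\beta^{-1}\log r<\eps$. Hence
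\begin{equation}\label{eq:one}
\one\{V_\E(z)\in B\}\ \le\ f_\E(z)\ \le\ \one\{V_\E(z)\in B^{4\eps}\}.
\end{equation}

The numbers $\partial_jg_i=\eta_j-A_{ij}/(A\Sigma\eta)_i$ lie in $[-M,M]$. Give
those with $\alpha_i<0$ probabilities proportional to $e^{\beta g_i(z)}$. Their
mean, variance and third central moment are then $\partial_j\tilde L_\E$,
$\beta^{-1}\partial_j^2\tilde L_\E$ and $\beta^{-2}\partial_j^3\tilde L_\E$. So
$|\partial_j^k\tilde L_\E|\le(2M)^k\beta^{k-1}$ for $k=1,2,3$, and the same
bounds hold for $\tilde U_\E$ and $\eta^Tz$. By the chain rule,
\[
|\partial_j^3f_\E|\le
CM^3\bigl(\eps^{-3}+\beta\eps^{-2}+\beta^2\eps^{-1}\bigr).
\]
Thus each $f_\E$ satisfies \eqref{eq:third}.

\paragraph{All models.}
Let $f=\sum_{\E\in\cS}f_\E$. Since $B^{4\eps}\subseteq\{l<t<u\}$, it follows from
\eqref{eq:cell} and \eqref{eq:one} that $f_\E$ vanishes outside $K_\E$.
Therefore $f(z)=f_{\E^*(z)}(z)$, and \eqref{eq:one} gives \eqref{eq:sandwich}.
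Moreover, the open set $\{\partial_j^3f_\E\ne0\}$ lies in the closed polyhedron
$\{Az\le b\}$, hence in its interior $K_\E$. The $K_\E$ are disjoint, so at any
point at most one term of $\sum_\E\partial_j^3f_\E$ is nonzero. This gives
\eqref{eq:third}.

\paragraph{Replacement.}
Let $z^j=(y_1,\dots,y_j,\Y_{j+1},\dots,\Y_n)$. Expand $f(z^j)$ and $f(z^{j-1})$
to second order in the $j$-th coordinate about $0$. The two Taylor polynomials
have the same coefficients, which are bounded and independent of $(y_j,\Y_j)$.
They have the same expectation, because $y_j$ and $\Y_j$ have the same first two
moments. Bounding the remainders, and using
$\Ee|\Y_j|^3\le2\Sigma_{jj}^{3/2}\le2\gamma$, we get
\[
|\Ee f(y)-\Ee f(\Y)|\le\frac16\sum_{j=1}^n\|\partial_j^3f\|_\infty
\bigl(\Ee|y_j|^3+\Ee|\Y_j|^3\bigr)\le C\theta/\eps^3.
\]
Together with \eqref{eq:sandwich}, this proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:lip}}

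Let $(t,l,u)$ lie on the segment from $v$ to $v+h$. Then $u-l\ge\rho/2$, and the
point $x_0$ of $[l,u]$ nearest to $0$ satisfies $|x_0|\le1/\rho+\rho/4$. On a
subinterval of $[l,u]$ of length $\rho/2$ that contains $x_0$, we have
\[
\phi\ \ge\ \phi(x_0)e^{-|x_0|\rho/2-\rho^2/8}\ \ge\ e^{-3/4}\phi(x_0).
\]
Hence $\Phi(u)-\Phi(l)\ge\rho\,\phi(x_0)/5$. Where $l<t<u$,
\[
\nabla F=\frac{\bigl(\phi(t),\ -(1-F)\phi(l),\ -F\phi(u)\bigr)}
{\Phi(u)-\Phi(l)},
\]
and since $\phi\le\phi(x_0)$ on $[l,u]$, this gives $\|\nabla F\|_1\le10/\rho$.
The function $F$ is continuous along the segment. The condition $l<t<u$ defines
a subsegment, and $F$ is constant on each remaining piece. Integrating along the
segment proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

Let $\kappa=(\theta/\rho^3)^{1/4}$. We may assume $\kappa\le1$. Put
$\eps=\kappa\rho/10$, so that $\theta/\eps^3=1000\kappa$. For
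$0\le x_1\le x_2\le1$ take
\[
B=\{v\in D(\rho):\ x_1+\kappa<F(v)<x_2-\kappa\}.
\]
By Lemma~\ref{lem:lip} and \eqref{eq:wedge},
$B^\eps\subseteq\{x_1<F<x_2\}\subseteq\{l<t<u\}$. Theorems~\ref{thm:compare}
and~\ref{thm:gauss} now give
\begin{align*}
\Pp\bigl(x_1<F(V(y))<x_2\bigr)
&\ge\Pp\bigl(V(\Y)\in B\bigr)-C\kappa\\
&\ge x_2-x_1-2\kappa-\Pp\bigl(V(\Y)\notin D(\rho)\bigr)-C\kappa.
\end{align*}
The choice $(x_1,x_2)=(0,x)$ bounds $\Pp(F(V(y))\le x)$ from below, and the
choice $(x,1)$ bounds it from above. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Lambda=\log r+\log|\cS|$, so that $\Lambda\ge\log(2r)\ge\log2$. Once
$\delta_n\le1$, the expression in \eqref{eq:weak} is at most
$C\delta_n^{-3}nM^3\Lambda^{7/2}$. So \eqref{eq:rate} implies \eqref{eq:weak},
which we now assume.

Standardizing multiplies $M$ by at most $1/c$. Apply Theorem~\ref{thm:finite} to
the standardized problem with
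\[
1/\rho=1/(c\delta_n)+\sqrt{2\log|\cS|}.
\]
Then $\theta/\rho^3\to0$ by \eqref{eq:weak}. The triple $V(\Y)=(t,l,u)$ satisfies
$l\le t\le u$, so it can lie outside $D(\rho)$ only if $u-l<\rho$ or
$|t|>1/\rho$. In the first case the original interval has length less than
$\rho/c\le\delta_n$, which has vanishing probability by \eqref{eq:width}. As $t$
is one of $|\cS|$ standard normal variables, the second case has probability at
most
\[
2|\cS|e^{-1/(2\rho^2)}\le2e^{-1/(2c^2\delta_n^2)}\to0.
\]
Thus $F(V(y))$ converges in distribution to $\unif(0,1)$. So does the two-sided
pivot, because $x\mapsto2\min(x,1-x)$ is continuous and preserves the uniform
law. \qed

\section{Discussion}
\label{sec:discussion}

The number of models enters the argument only in the last union bound. If one
knows directly that $\Pp(V(\Y)\notin D(\rho_n))\to0$ in a standardized problem,
then Theorem~\ref{thm:finite} requires only
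$\rho_n^{-3}\gamma nM^3\log^2(2r)\to0$, however large $\cS$ is. We leave two
questions open.
\begin{enumerate}
\item \emph{The rate.} We do not claim that the exponent $1/4$ in
Theorem~\ref{thm:finite} is sharp. The methods of \citet{cckk} may improve it
under stronger moment conditions.
\item \emph{Constraints uncorrelated with the contrast.} As in \citet{tt17},
finiteness of $M$ excludes nonzero rows with $(A\Sigma\eta)_i=0$. Such rows do
not appear in $L$ or $U$, and would need a separate treatment.
\end{enumerate}

\appendix
\section{Neither bound on the scale can be dropped}
\label{app:scale}

We give two examples, one with $s_\E\to0$ and one with $s_\E\to\infty$. Both have
$\mu=0$ and $\gamma=2$, and both satisfy \eqref{eq:rate} and all four conditions
of Remark~\ref{rem:four} with $\delta_n=(\log n)^{-2}$. In both, $F(V(y))\to1/2$
in probability, so the two-sided pivot tends to $1$.

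Let $n=3k$. The first $2k$ entries of $y$ are standard normal. Each of the last
$k$ takes the values $a$ and $-a$ with probability $q/2$ each and is $0$
otherwise, where $qa^3\le1$. For $z\in\R^n$ put
\[
G_1=k^{-1/2}\sum_{j\le k}z_j,\qquad
G_2=k^{-1/2}\sum_{k<j\le2k}z_j,\qquad
N=a^{-1}\sum_{j>2k}z_j.
\]
For both $z=y$ and $z=\Y$, the vector $G=(G_1,G_2)$ is standard normal, and $N$
is independent of $G$ with variance $kq$. For $z=y$, $N$ is an integer.

\paragraph{Small scale.}
Take $a=k^{1/3}$ and $q=1/(k\log k)$. Select the sign of $G_1$, and let
$\eta^Tz=k^{-1/12}(G_1+N\log k)$. Then
\[
s_\E^2=k^{-1/6}(1+\log k),\qquad r=1,\qquad|\cS|=2,\qquad
M=O(k^{-5/12}\log k),
\]
so \eqref{eq:rate} holds. The truncation interval is a half-line with endpoint
$k^{-1/12}(N-G_1)\log k$. This tends to $0$ in probability under both laws, so
the four conditions hold.

Under $y$, we have $N=0$ with probability at least $1-1/\log k$. On that event
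the first coordinate of $V(y)$ is $G_1/\sqrt{1+\log k}$, and its finite endpoint
is $-G_1\log k/\sqrt{1+\log k}$. Hence $V(y)\to(0,-\infty,\infty)$ and
$F(V(y))\to1/2$ in probability.

\paragraph{Large scale.}
Take $a=k^{1/5}$ and $q=k^{-3/5}$. Cut the plane into
$J=\lfloor k^{1/10}/\log k\rfloor$ congruent sectors at the origin. Select the
sector containing $G$ and the integer in $[-k,k]$ nearest to $N$. With $e$ a
unit vector perpendicular to the bisector of that sector, let
$\eta^Tz=k^{1/10}e^TG+k^{-1/5}N$. Then $s_\E^2=k^{1/5}+1$.

Write the constraints as bounds on $\pm N$ and on $w^TG$, where $w$ is a unit
normal to a side of the sector. For these two kinds of rows,
$|(A\Sigma\eta)_i|$ equals $k^{1/5}$ and $k^{1/10}\cos(\pi/J)$ respectively.
Hence
\[
r=4,\qquad|\cS|=J(2k+1),\qquad M=O(k^{-2/5}),
\]
and \eqref{eq:rate} holds.

Under both laws, $|N|<k-1$ with probability tending to one. The two constraints
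on $N$ alone then give an interval of length $1+k^{-1/5}$ containing $\eta^Tz$.
A sector constraint has $|g_i(z)-\eta^Tz|\ge k^{1/10}|w^TG|$. This tends to
infinity in probability, because $|w^TG|=\|G\|_2\sin(2\pi\xi/J)$ with $\xi$
uniform on $(0,1)$. So, with probability tending to one, the sector constraints
are inactive and $U-L=1+k^{-1/5}$. Also $|e^TG|\le\pi\|G\|_2/J$, so
$\eta^Tz=O_p(\log k)$. The four conditions follow.

Under $y$, since $N$ is an integer, $\eta^Ty$ is the midpoint of $[L,U]$ with
probability tending to one. Moreover $V(y)\to(0,0,0)$ in probability. Hence
$F(V(y))\to1/2$ in probability.

\end{document}
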